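\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
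\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[Nowhere density of Hecke orbits]{On $p$-adic nowhere density of Hecke orbits on quaternionic and unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and $Z$ a subvariety of positive codimension in a Shimura variety over $\mathbb{C}_p$. A conjecture formulated by Fu predicts that the Hecke orbit of $Z$ is nowhere dense in the $p$-adic topology. We prove this for every compact quaternionic Shimura variety, at every prime and every neat level. We also prove it for compact unitary Shimura varieties of signature $(r,r)$ whose adjoint group has the form $\PGL_2(D)$, with $D$ a division algebra, at the places above $p$. All Newton strata and all Hecke operators at $p$ are included.
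\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an algebraic closure $k$ of $\mathbb{F}_p$. Put $W=W(k)$ and regard $K_0=W[1/p]$ as a subfield of $C=\mathbb{C}_p$, with valuation $v$ normalized by $v(p)=1$. We fix an isomorphism $\mathbb{C}\simeq C$ and use it to view Shimura varieties, always of neat level, as varieties over $C$. Sets of $C$-points carry the $p$-adic topology. The \emph{Hecke orbit} of a closed subvariety $Z$ of a Shimura variety $\Sh$ with group $G$ is the set of $C$-points of the images of $Z$ under the correspondences attached to all elements of $G(\mathbb{A}_f)$.

Over the complex numbers, the Hecke orbit of a single point is dense. In the $p$-adic topology one expects the opposite: if $\dim Z<\dim\Sh$, then the Hecke orbit of $Z$ should be nowhere dense in $\Sh(C)$. Fu formulated this conjecture for Shimura varieties of Hodge type (\cite[Conjecture 1.3]{Fu1}). In the case of good reduction, the work of Maulik and Poonen (\cite{MP}) gives such statements for points and for subvarieties along which the abelian varieties have extra endomorphisms. A proof for Shimura subvarieties by Engel and Shankar is reported in \cite{Fu3}. For arbitrary $Z$, Fu proved the statement for unitary Shimura varieties uniformized by products of Drinfeld upper half spaces (\cite[Theorem 1.1]{Fu3}). That proof uses that the uniformizing group acts properly on the period domain and that, modulo this group, the periods of $Z$ come from a quasi-compact space. Without quasi-compactness, an analytic curve can have a dense orbit (\cite{Fu2}).

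We treat a class of Shimura varieties with non-basic Newton strata, in which Hecke operators at $p$ push points to the boundary of their residue discs. Write $G^\ad=\prod_i\mathrm{Res}_{F_i/\bQ}G_i$ with $G_i$ absolutely simple. Through $\mathbb{C}\simeq C$, each real place of $F_i$ induces a place $\mathfrak{p}$ above $p$. We call $\mathfrak{p}$ \emph{definite} if $G_i$ is compact at all real places inducing it.

\begin{thm}\label{main}
Let $\Sh$ be a compact Shimura variety such that every $G_i$ is of type $A$. Suppose that each place $\mathfrak{p}\mid p$ of each $F_i$ satisfies one of the following.
\begin{enumerate}[\upshape(a)]
\item $\mathfrak{p}$ is definite.
\item $G_i$ is anisotropic at $\mathfrak{p}$.
\item At $\mathfrak{p}$ we have $G_i\simeq\PGL_2(D)$ for a central division algebra $D$ of degree $r\geq1$, and $G_i$ has signature $(r,r)$ at every non-compact real place inducing $\mathfrak{p}$.
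\end{enumerate}
Then, for any closed subvariety $Z\subset \Sh$ over $C$ with $\dim Z<\dim\Sh$, the Hecke orbit of $Z$ is nowhere dense in $\Sh(C)$.
\end{thm}

The varieties of \cite{Fu3} involve only (a) and (b), so Theorem \ref{main} contains Fu's theorem. For groups of type $A_1$, one of (b) and (c) always holds. This settles the problem for compact quaternionic Shimura varieties.

\begin{cor}
Let $\Sh$ be the Shimura variety of a quaternion division algebra over a totally real field. For every prime $p$, including $p=2$ and the primes ramified in the field or in the algebra, the Hecke orbit of any closed subvariety of smaller dimension is nowhere dense in $\Sh(C)$.
\end{cor}

We deduce Theorem \ref{main} from a statement on isogeny classes, which does not require compactness. Let $B$ be a semisimple $\bQ$-algebra with a positive involution, whose center $\mathbf{F}$ is a product of CM fields. Let $\mathbf{F}^+$ be the maximal totally real subalgebra of $\mathbf{F}$, and $\cO_B\supset\cO_{\mathbf{F}}$ an order stable under the involution. Let $S$ be the moduli space over $C$ of abelian varieties $A$ with a polarization of fixed degree, a compatible $\cO_B$-action of fixed signature with $H_1(A,\bQ)\simeq B$, and a full level structure of level at least $3$ and prime to $p$. Here the signature consists of the multiplicities $a_\tau$ in $\Lie A$ of the simple $B\otimes C$-modules, indexed by the homomorphisms $\tau:\mathbf{F}\to C$. A place $\mathfrak{p}\mid p$ of $\mathbf{F}^+$ is definite if $a_\tau a_{\bar\tau}=0$ for all $\tau$ inducing it.

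\begin{thm}\label{pel}
Suppose that every place $\mathfrak{p}\mid p$ of $\mathbf{F}^+$ which is not definite splits as $w\bar{w}$ in $\mathbf{F}$, that $\cO_B$ is maximal at $\mathfrak{p}$, and that either
\begin{enumerate}[\upshape(i)]
\item $B_w$ is a division algebra, or
\item $B_w\simeq M_2(D)$ for a division algebra $D$ of degree $r$, and $a_\tau\in\{0,r\}$ for all $\tau$ inducing $w$.
\end{enumerate}
Replace $S$ by the open and closed subvariety where the polarization is an isomorphism on $A[\mathfrak{p}^\infty]$ for these $\mathfrak{p}$. Let $Z\subset S$ be a closed subvariety with $\dim Z<\dim S$. Then the set of $x\in S(C)$ such that $A_x$ has good reduction and is $B$-linearly isogenous to $A_z$ for some $z\in Z(C)$ is nowhere dense.
\end{thm}

We do not prove the conjecture in general. In particular, we leave open the case of non-definite places of rank at least two, and the locus of bad reduction in non-compact varieties.

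The proof compares denominators of valuations. We construct an open set of points $x$ such that, at every point $z$ isogenous to $x$, there are $\dim S$ formal functions of bounded complexity whose valuations have large and independent denominators prime to $p$ (Theorem \ref{local}). On the other hand, at a point of $Z$ such valuations satisfy a linear relation with bounded coefficients (Proposition \ref{relation}). To control long isogenies, we use that they extract $p$-power roots of the coordinates modulo a fixed power of $p$. This rests on the theory of the canonical subgroup of Lubin and Katz (\cite{Ka1}), and on Scholze's idea of tilting the anticanonical tower (\cite[Chapter III]{Sch2}).

\section{Barsotti-Tate groups and their periods}\label{BT}

This section collects the facts on Barsotti-Tate groups that we need. Let $F/\bQ_p$ be a finite extension and $D$ a central division algebra of degree $r$ over $F$, with maximal order $\cO_D$ and uniformizer $\Pi$. Let $K\subset C$ be a finite extension of $K_0$ containing the images of all embeddings $\tau:F\to C$. Then $D\otimes_{\bQ_p}K\simeq\prod_\tau M_r(K)$. For a module over this ring, a subscript $\tau$ denotes the image of a fixed primitive idempotent of the $\tau$-th factor. Fix integers $m\geq1$ and $0\leq a_\tau\leq mr$, and put
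\[
d=\sum_\tau a_\tau(mr-a_\tau).
\]
The letter $\Omega$ denotes a complete algebraically closed extension of $C$ with a real valuation and residue field $k$. We write $\cO_{\Omega,\epsilon}=\cO_\Omega/p^\epsilon$.

Let $\bH$ be a Barsotti-Tate group over $k$ of height $m\dim_{\bQ_p}D$ with an $\cO_D$-action. We assume that $\bH$ and the action descend to a finite field; this is then also true for all groups isogenous to $\bH$. The universal deformation ring of the underlying group is a power series ring $W[[t]]$ in a tuple of variables $t$, which we call \emph{coordinates}. Let $\cD(\bH)$ be the largest $p$-torsion free quotient of $\cO_K[[t]]$ over which the action lifts and $\Lie[1/p]_\tau$ has rank $a_\tau$ for all $\tau$. We assume $\cD(\bH)\neq0$.

The Berkovich generic fiber $\cX(\bH)$ of $\Spf\cD(\bH)$ is the tube of a closed point in a Rapoport-Zink space (\cite[Chapters 3 and 5]{RZ}). Its $\Omega$-points are the \emph{rigidified groups}: groups $H$ over $\cO_\Omega$ with $\cO_D$-action of signature $(a_\tau)$, identified with $\bH$ over $\cO_{\Omega,\epsilon}$ for small $\epsilon>0$. Let $N$ be the rational covariant Dieudonn\'e module of $\bH$. The Hodge filtration $\Fil=\omega_{H^\vee}[1/p]\subset N\otimes\Omega$ defines an \'etale period map over $K$
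\[
\cX(\bH)\to\cF=\prod_\tau\mathrm{Gr}(mr-a_\tau,(N\otimes K)_\tau),
\]
and $\dim\cF=d$. A \emph{period disc} is an affinoid domain $\Delta\subset\cX(\bH)_C$ which maps isomorphically onto a closed polydisc, with radii in $|C^\times|$, in a standard affine chart of $\cF$. We write $y=(y_1,\dots,y_d)$ for affine coordinates identifying it with the unit polydisc. The sets $\Delta(C)$ form a basis of the topology of $\cX(\bH)(C)$.

We say that two rigidified groups are \emph{isogenous} if there is a $D$-linear quasi-isogeny between them which comes from $k$ modulo $p^\epsilon$ for some $\epsilon>0$. It identifies their Dieudonn\'e modules and Hodge filtrations. Put $T=T_p(H)\simeq\cO_D^m$ and $V=T[1/p]$. The groups isogenous to $H$ are the groups $H_\Lambda$ with Tate module an $\cO_D$-lattice $\Lambda\subset V$. Let $\bH_\Lambda$ be the special fiber of $H_\Lambda$. The element $\Pi$ identifies $H_\Lambda$ with $H_{\Pi\Lambda}$, up to conjugating the action by $\Pi$, and this conjugation does not change the deformation ring.

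When $H$ varies over $\Delta$, the lattices with $p^jT\subset\Lambda\subset p^{-j}T$ form a finite \'etale cover of $\Delta$. The assignment $\Lambda\mapsto H_\Lambda$ is an analytic map from this cover to the generic fiber of the Rapoport-Zink space. Tubes of closed points are open, so near any $\Omega$-point it is a map to a fixed $\cX(\bH_\Lambda)$.

Ignoring Tate twists, we have the Hodge-Tate exact sequence
\[
0\to\cW\to V\otimes_{\bQ_p}\Omega\xrightarrow{\alpha}\Fil\to0,\qquad \cW=\Lie H[1/p].
\]
Over the integers of any complete algebraically closed extension of $\bQ_p$, the functor $H\mapsto(T,\cW)$ is an equivalence between Barsotti-Tate groups and pairs of a finite free $\bZ_p$-module and a subspace of its scalar extension (\cite[Theorem B]{SW}). For $e\in T$, the vector $\alpha(e)\in N\otimes\Omega$ is obtained by applying the Dieudonn\'e crystal to $e:\bQ_p/\bZ_p\to H$. Hence it depends only on $e$ modulo $p^\epsilon$, functorially in $\Omega$ (\cite[Section 3.2]{SW}).

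We call the type $(m,(a_\tau))$ \emph{balanced} if $m=2$, $a_\tau=r$ for $\tau$ in a non-empty set $\Sigma$, and $a_\tau=0$ otherwise. For the rest of this section we assume this, and put
\[
s=|\Sigma|,\qquad q=p^{[F:\bQ_p]}.
\]
Let $D_\Sigma$ be the product of the factors of $D\otimes_{\bQ_p}\Omega$ indexed by $\Sigma$. We call an $\cO_D$-basis $(e,e')$ of $T$ \emph{transversal} if $\cW\cap D_\Sigma e=0$. In this case
\[
\cW=\{ae'+a\kappa e\mid a\in D_\Sigma\}
\]
for a unique $\kappa=\kappa(e,e')\in D_\Sigma$. We define $v(\kappa)$ by means of the lattice $\cO_D\otimes_{\bZ_p}\cO_\Omega$. The following is the form of the canonical subgroup that we use.

\begin{lem}\label{can}
There exist $c_0>0$ and a rational number $\delta\in(0,1)$ with the following property. Let $H$ be a rigidified group over any $\cO_\Omega$ and $(e,e')$ a transversal basis with $v(\kappa)\geq c_0$. Then the schematic closure $\cC\subset H$ of $p^{-s}\cO_De'/\cO_De'$ agrees, over $\cO_{\Omega,\delta}$, with the kernel of the $q$-power Frobenius.
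\end{lem}

\begin{proof}
Otherwise there are groups $H_n$ over $\cO_{\Omega_n}$ and bases with $v(\kappa_n)\geq n$ for which the two subgroups differ modulo $p^{1/n}$. Let $\cO^*$ be a non-principal ultraproduct of the rings $\cO_{\Omega_n}$, and $\mathfrak{q}$ the radical of $p\cO^*$. The $p$-adic completion $\cO'$ of $\cO^*_{\mathfrak{q}}$ is the integer ring of a complete algebraically closed field, with residue field $\mathrm{Frac}(\cO^*/\mathfrak{q})$. The ultraproducts of the affine algebras of $H_n[p^j]$ define a Barsotti-Tate group $H^*$ over $\cO^*$, with a finite free subgroup $\cC^*$. Let $H'$ be its base change to $\cO'$.

Since $H^*[p^j]$ is \'etale over $\cO^*[1/p]$, the given bases induce a basis $(e,e')$ of $T_p(H')$. The map $\alpha$ modulo $p^j$ is defined by the $p^j$-torsion and commutes with base change. As $v(\kappa_n)\to\infty$, the map $\alpha$ of $H'$ kills $D_\Sigma e'$. Comparing dimensions, we get $\cW=D_\Sigma e'$ for $H'$. By the classification, $H'$ is the product of an \'etale group and $G_\Sigma^{r^2}$, the latter having Tate module $\cO_De'$. Here $G_\Sigma$ has an $\cO_F$-action, height $[F:\bQ_p]$ and dimension $s$.

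Let $f$ be the residue degree of $F$ and $\varpi_F$ a uniformizer. The contravariant Dieudonn\'e module of the special fiber of $G_\Sigma$ is free of rank one over a product of $f$ discrete valuation rings. Frobenius permutes the factors cyclically and has cokernel of length $s$. So its $f$-th iterate has the same image as $\varpi_F^s$. Thus the kernel of the $q$-power Frobenius on this special fiber is the $p^s$-torsion.

It follows that $\cC^*$ agrees with the Frobenius kernel over $\mathrm{Frac}(\cO^*/\mathfrak{q})$. The locus in $\Spec(\cO^*/p)$ where these two finite free subschemes agree is defined by a finitely generated ideal. This ideal lies in $\mathfrak{q}$, hence in $p^\delta\cO^*$ for some $\delta>0$. So the subgroups agree modulo $p^\delta$ for infinitely many $n$, a contradiction.
\end{proof}

The next lemma rests on the largeness of the Galois image at a sufficiently general point, in the spirit of Chen's theorem on generic crystalline representations (\cite{Ch}).

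\begin{lem}\label{generic}
Suppose that $\bH$ is connected. Then any non-empty open subset of $\cX(\bH)(C)$ contains $\Delta(C)$ for a period disc $\Delta$ with the following property. There is a constant $c_1$ such that, at every $\Omega$-point of $\Delta$, every basis of $T$ is transversal and satisfies $v(\kappa)\geq-c_1$.
\end{lem}

\begin{proof}
The period map is open. So the given set contains a point $x_0$, defined over a finite extension $K_1/K$, whose period in a standard chart of $\cF$ over $K$ is not a zero of any non-zero polynomial over $K$ of degree at most $2d$. Indeed, start from an algebraic period and add to its coordinates small algebraic numbers whose valuations have distinct large primes as denominators.

The Galois representation $V$ at $x_0$ is crystalline, and $D_{\mathrm{cris}}(V)$ is $N$ with its Hodge filtration (\cite{Fo}). Let $\cG$ be the Zariski closure of the Galois image and $\mathfrak{g}$ its Lie algebra. Enlarging $K_1$, we assume that $\cG$ is connected.

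Suppose that a $D$-line $L_0\subset V$ is Galois stable, and put $N'=D_{\mathrm{cris}}(L_0)$. For $\tau\in\Sigma$, the space $(N'\otimes C)_\tau$ has dimension $r$ and is defined over $K$. The condition that it meet $\Fil_\tau$ non-trivially is given by a non-zero polynomial of degree at most $r$, so it fails at $x_0$. Hence $\alpha$ kills $D_\Sigma L_0$, which is therefore equal to $\cW$. By the classification, $H$ has a non-zero map to an \'etale group over $\cO_C$, contrary to connectedness. Thus $V$ is simple under $D$ and $\cG$ together. In particular it is semisimple under $\cG$, and $\cG$ is reductive.

The Hodge-Tate cocharacter factors through $\cG_C$ (\cite[Section 1]{Se}). Its derivative, the Galois equivariant projection onto $\cW$, is an invariant of $\mathfrak{g}\otimes C$. Put $\mathfrak{h}=D_{\mathrm{cris}}(\mathfrak{g})\subset\End_D(N)$. The invariants of $\mathfrak{g}\otimes C$ form $\mathrm{gr}^0(\mathfrak{h}\otimes K_1)$. So there is $\theta\in\mathfrak{h}\otimes K_1$ which acts by $0$ on $\Fil$ and by $1$ on the quotient by $\Fil$. As a vector field on $\cF$, it vanishes at the period of $x_0$ and has invertible linearization there.

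The vector fields in $\mathfrak{h}\otimes K$ have degree at most $2$ in the chart. Let $c$ be the generic rank of their values. The $c\times c$ minors have degree at most $2d$, so some $\theta_1,\dots,\theta_c\in\mathfrak{h}\otimes K$ are linearly independent at $x_0$. Near $x_0$ we can write $\theta=\sum f_i\theta_i$ with regular functions $f_i$ vanishing at $x_0$. The linearization of $\theta$ then has rank at most $c$, and we get $c=d$. This means that $\mathrm{gr}^{-1}(\mathfrak{h}\otimes K_1)$ has dimension $d$.

The Hodge-Tate cocharacter has two non-zero weights on $\End_D(V)\otimes C$, each of multiplicity $d$. We have shown that $\mathfrak{g}\otimes C$ contains one of these weight spaces. Since $\cG$ is reductive, it contains the other. Hence $\cG_C$ contains $\mathrm{SL}((V\otimes C)_\tau)$ for every $\tau\in\Sigma$.

Now suppose that $(L\otimes C)_\tau\cap\cW_\tau\neq0$ for a $D$-line $L$ and some $\tau\in\Sigma$. As $\cW_\tau$ is stable under the semilinear Galois action, the same holds for all Galois conjugates of $L$. By Zariski density it holds for all translates of $(L\otimes C)_\tau$ under $\cG_C$. This is absurd, since $\cG_C$ acts transitively on the $r$-dimensional subspaces of $(V\otimes C)_\tau$. So all bases are transversal at $x_0$, and $\kappa$ is bounded on the compact set of bases.

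Finally, fix $j$. On a sufficiently small period disc around $x_0$, the $p^j$-torsion points and the map $\alpha$ modulo $p^j$ are constant, by Hensel's lemma. At $x_0$ the integral map $\alpha$ has torsion cokernel. So for large $j$ the space $\cW$ stays as close as we wish to its value at $x_0$, and the bound on $\kappa$ persists.
\end{proof}

If $\bH$ is not connected, the Tate module $T^0$ of the connected part of $H$ has rank one over $\cO_D$, and $\cW=D_\Sigma T^0$. In this case we use Serre-Tate theory.

\begin{lem}\label{ST}
Suppose that $\bH$ is not connected. Then its connected part $\bH^0$ has a unique lift $G_0$ of signature $(a_\tau)$, defined over $\cO_K$, and $\Spf\cD(\bH)$ is isomorphic to the formal group $G_0$. Let $e\in T$ generate $T/T^0$. Up to a power of $\Pi$, every lattice in $V$ has the form
\[
\Lambda=T^0\oplus\cO_D(be+e_0),\qquad b\in D^\times,\ e_0\in T^0[1/p].
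\]
The group $H_\Lambda$ defines a point $P(b,e_0)\in G_0(\cO_\Omega)$. The difference $P(b,e_0)-P(b,0)$ is torsion, and $P(b,0)=bP(1,0)$ for $b\in\cO_D$.
\end{lem}

\begin{proof}
The flag variety for $\bH^0$ is a point. Hence any two lifts over $\cO_C$ are related by a quasi-isogeny of height zero lifting the identity. It is an isomorphism, because the lattices in $D$ are totally ordered. So $\cX(\bH^0)$ is a single reduced point and $\cD(\bH^0)=\cO_K$. Therefore $\cD(\bH)$ classifies the extensions of $D/\cO_D$ by $G_0$, and these are parametrized by $G_0$ (\cite[Appendix]{Me}, \cite{Ka2}).

The parameter is computed as follows. The rigidification splits the universal cover $\varprojlim_p H$ into the product of $\tilde{G}_0=\varprojlim_pG_0$ and $V/T^0[1/p]$, compatibly with isogenies of rigidified groups. Up to a fixed sign, the parameter of $H_\Lambda$ is the image of $be+e_0$ under $V\to\tilde{G}_0(\cO_\Omega)\to G_0(\cO_\Omega)$. This map is $\cO_D$-linear and sends $T^0[1/p]$ to torsion points.
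\end{proof}

\section{Valuations in an isogeny class}

In this section, we show that certain denominators survive throughout an isogeny class. We call a Galois extension $E/K$ in $C$ \emph{almost pro-$p$} if its Galois group has an open pro-$p$ subgroup. Such extensions are closed under finite composita, and they satisfy $v(E^\times)\subset e^{-1}\bZ[1/p]$ for some integer $e\geq1$.

\begin{dfn}
Let $M\geq1$ be an integer and $z\in\cX(\bH)(C)$. A tuple $\gamma\in\bQ_{>0}^d$ is \emph{$(E,M)$-realized at $z$} if there are a finite subextension $E'$ of $E/K$, a homomorphism of $\cO_{E'}$-algebras $z^\circ:\cD(\bH)\otimes\cO_{E'}\to\cO_{E'}$ and elements $g_1,\dots,g_d$ of $\cD(\bH)\otimes\cO_{E'}$ such that
\[
v(g_j(z))=\gamma_j\leq M\min_{u\in\Ker z^\circ}v(u(z))\qquad(1\leq j\leq d).
\]
We call $z^\circ$ the \emph{center}.
\end{dfn}

The inequality ensures that $\gamma_j$ depends only on the Taylor expansion of $g_j$ at $z^\circ$ up to order $M$. The main result of this section is the following.

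\begin{thm}\label{local}
Suppose that $m=1$ or that the type is balanced. Let $\cU\subset\cX(\bH)(C)$ be a non-empty open set. Then there exist a period disc $\Delta$ with $\Delta(C)\subset\cU$, a non-empty open set $U\subset\bR_{>0}^d$, an almost pro-$p$ extension $E/K$, an integer $M$ and a finite set $\mathcal{A}$ of affine automorphisms of $\bQ^d$ with the following property.

Let $x\in\Delta(C)$ be such that $\rho=(v(y_j(x)))_j$ lies in $U$, and let $z$ be isogenous to $x$. Then, for some $\lambda\in\mathcal{A}$ and some integer $i\geq0$, an element of $p^{-i}\lambda(\rho)+\bZ^d$ is $(E,M)$-realized at $z$.
\end{thm}

If the type is balanced and $\bH$ is connected, we take $\Delta$ as in Lemma \ref{generic}. Otherwise we take any period disc with $\Delta(C)\subset\cU$. Call a tuple of real numbers \emph{independent} if its entries are linearly independent in the $\bQ$-vector space $\bR/\bQ$. Fix an independent $\rho^0\in\bR^d_{>0}$. There is a unique Berkovich point $\xi\in\Delta$ with $v(y(\xi))=\rho^0$, since distinct non-zero terms of a polynomial over $C$ have distinct valuations there. Its residue field is $k$. We first work at $\xi$, and then spread out by the next lemma.

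\begin{lem}\label{spread}
Let $\Delta'\to\Delta$ be finite \'etale.
\begin{enumerate}[\upshape(1)]
\item Let $g=(g_1,\dots,g_d)$ be analytic functions near a point $\xi'$ over $\xi$, with $v(g(\xi'))$ independent. Then there is an affine automorphism $\lambda$ of $\bQ^d$ such that $v(g)=\lambda(v(y))$ near $\xi'$.
\item Any open set containing the fiber over $\xi$ contains all points of $\Delta'$ at which $v(y)$ is sufficiently close to $\rho^0$.
\end{enumerate}
\end{lem}

\begin{proof}
The completed residue field of $\xi'$ has residue field $k$, and its value group lies in $\bQ+\sum\bQ\rho^0_j$. Hence for each $j$ there are $n\geq1$, $c\in C^\times$ and $I\in\bZ^d$ with $|g_j^n/(cy^I)-1|<1$ at $\xi'$. This inequality defines an open set, on which $nv(g_j)=v(c)+\langle I,v(y)\rangle$. The resulting affine map is invertible by independence. For (2), the complement of the open set is compact, and its image under $|y|$ does not contain $|y(\xi)|$.
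\end{proof}

Let $\Omega$ be a completed algebraic closure of the completed residue field of $\xi$.

\begin{lem}\label{rank}
Let $u$ be a finite tuple in $\Omega$. Suppose that some group isogenous to the group at $\xi$ has its coordinates in the completion of $K(u)$. Then there are polynomials $g_1,\dots,g_d$ over $\cO_K$ such that $v(g(u))$ is positive and independent.
\end{lem}

\begin{proof}
The Hodge filtration at $\xi$ is defined over the completion of $K(u)$. So the completed algebraic closure of $K(u)$ contains $C$ and $y(\xi)$. Its value group is the $\bQ$-span of the valuations of the non-zero elements of $\cO_K[u]$. This span thus has dimension $d$ modulo $\bQ$. Multiplying the polynomials by a power of $p$ makes their valuations positive.
\end{proof}

Now suppose that the type is balanced, and consider a point of $\Delta$ with values in $C$ or $\Omega$. Call $e\in T$ \emph{admissible} if it is part of a basis, when $\bH$ is connected, and if it generates $T/T^0$ otherwise. An admissible $e$ extends to a transversal basis $(e,e')$ with $v(\kappa)$ bounded below, uniformly on $\Delta$. This is Lemma \ref{generic} in the first case, and in the second we may take $\kappa=0$. For $n\geq0$, put
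\[
\Lambda_n=T+\cO_D\Pi^{-n}e,\qquad H_n=H_{\Lambda_n},
\]
and let $\cL_n$ be the finite set of lattices $\Lambda_n$ obtained from all admissible $e$. As the point varies, the sets $\cL_n$ form a finite \'etale cover of $\Delta$. Define $\nu$ by $\Pi^\nu\cO_D=p^s\cO_D$. The lattice $\Lambda_{n+i\nu}$ determines $\Lambda_n$, and we call it an \emph{$i$-th descendant} of $\Lambda_n$.

We have $\kappa(\Pi^{-n}e,e')=\kappa(e,e')\Pi^n$. Hence there is $n_1$, independent of the point and of $e$, such that Lemma \ref{can} applies to $H_n$ for all $n\geq n_1$. The quotient of $H_{n+\nu}$ by its subgroup $\cC$ has Tate module $p^{-s}\Lambda_n$. We obtain isomorphisms
\begin{equation}\label{frob}
(H_{n+\nu}\bmod p^\delta)^{(q)}\simeq H_n\bmod p^\delta\qquad(n\geq n_1),
\end{equation}
under which Frobenius is the reduction of the isogeny $H_{n+\nu}\to H_n$ acting by $p^s$ on $V$. Both isogenies come from $k$ modulo a small power of $p$, so the same is true of (\ref{frob}).

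Given coordinates $t$ for the special fiber of $H_n$, we transport them to the special fibers of all descendants by (\ref{frob}) and the Frobenius automorphism of $W$. Then
\begin{equation}\label{root}
t(H_{n+(i+1)\nu})^q\equiv t(H_{n+i\nu})\bmod p^\delta.
\end{equation}

Fix compatible $p$-power roots of $p$. For $n\geq n_1$, we say that $\Lambda_n$ is \emph{marked by} $\gamma\in(0,\delta)^d$ if $\gamma=v(g(t(H_n)))$ for some coordinates $t$ and polynomials $g_1,\dots,g_d$ over $W[p^{1/p^\infty}]$. In this case every $i$-th descendant is marked by $q^{-i}\gamma$. Indeed, let $g'_j$ be obtained from $g_j$ by taking $q^i$-th roots of the coefficients modulo $p$. Then (\ref{root}) gives
\begin{equation}\label{desc}
g'_j(t(H_{n+i\nu}))^{q^i}\equiv g_j(t(H_n))\bmod p^\delta.
\end{equation}

\begin{lem}\label{tilt}
There is $n_2\geq n_1$ such that, at $\xi$, every lattice in $\cL_n$ with $n\geq n_2$ is marked by an independent tuple.
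\end{lem}

\begin{proof}
The property passes to descendants, and the set of admissible vectors is compact. By K\"onig's lemma, it is enough to fix an admissible $e$ and $n\geq n_1$, and to show that $\Lambda_{n+i\nu}$ has the property for some $i$.

Let $\cO^\flat=\varprojlim_{a\mapsto a^q}\cO_{\Omega,\delta}$ be the integer ring of the tilt $\Omega^\flat$, with projections $\mathrm{pr}_i$. By (\ref{root}), we have elements
\[
t^\flat=(t(H_{n+i\nu}))_i,\qquad \varpi=(p^{1/q^i})_i
\]
of its maximal ideal. Consider the closure in $\Omega^\flat$ of the algebraic closure of $k(\varpi,t^\flat)$. It contains $C^\flat$. By the tilting equivalence (\cite{Sch1}), it is the tilt of a complete algebraically closed field $\Omega_1$ with $C\subset\Omega_1\subset\Omega$ and with the same value group. Its integer ring $\cO_1^\flat$ satisfies $\mathrm{pr}_0(\cO_1^\flat)=\cO_{\Omega_1,\delta}$.

Let $H^\flat$ be the pull-back to $\cO_1^\flat$ of the universal deformation of the special fiber of $H_n$, along $t\mapsto t^\flat$. Its base change along $\mathrm{pr}_i$ is $H_{n+i\nu}$ modulo $p^\delta$, compatibly with (\ref{frob}). Put $e_i=p^{-si}\Pi^{-n}e\in\Lambda_{n+i\nu}$. Frobenius sends $e_{i+1}$ to $e_i$. So for every $j$, the reductions of the $e_i$ define a point of $H^\flat[p^j](\cO^\flat)$. The scheme $H^\flat[p^j]$ is finite over $\cO_1^\flat$, and this ring is integrally closed in $\cO^\flat$. Hence these points are defined over $\cO_1^\flat$.

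Applying $\mathrm{pr}_0$, we see that $e_0$ modulo $p^\delta$ is defined over $\cO_{\Omega_1,\delta}$. Therefore $\alpha(e_0)\in N\otimes\Omega_1$. By transversality, the $\Sigma$-part of $\Fil$ is $D_\Sigma\,\alpha(e_0)$. For $\tau\notin\Sigma$ we have $\Fil_\tau=(N\otimes\Omega)_\tau$. Thus $\Fil$ is defined over $\Omega_1$, that is, $y(\xi)\in\Omega_1^d$.

It follows that the valuations of the non-zero elements of $k[\varpi,t^\flat]$ span a space of dimension $d$ modulo $\bQ$. Choose $d$ such elements whose valuations form a positive independent tuple $\gamma$. For large $i$, their images under $\mathrm{pr}_i$ show that $\Lambda_{n+i\nu}$ is marked by $q^{-i}\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We treat the lattices $\Lambda$ in four steps. We start with a bounded neighborhood $U$ of $\rho^0$ and with $E=K(\mu_{p^\infty},p^{1/p^\infty})$. We shall shrink $U$ and enlarge $E$, $M$ and $\mathcal{A}$ finitely many times. For coordinates $t$, write $v_{\min}(t)$ for the least valuation of an entry.

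\emph{Step 1: lattices with $p^jT\subset\Lambda\subset p^{-j}T$ for a fixed $j$.} For each such lattice at $\xi$, apply Lemma \ref{rank} to $u=t(H_\Lambda)$, and then apply Lemma \ref{spread}. After shrinking $U$, the following holds for every $x$ with $\rho\in U$ and every such $\Lambda$ at $x$. The group $\bH_\Lambda$ belongs to a finite list. The number $v_{\min}(t(H_\Lambda))$ is bounded below by a positive constant. There are functions with positive valuations $\lambda(\rho)$ at $H_\Lambda$, with $\lambda$ in a finite set.

For each group in the list, fix a center $z^\circ$ over a finite extension of $K$, and enlarge $E$ to contain this extension. The ideal $\Ker z^\circ$ is generated by $t-t(z^\circ)$, so
\begin{equation}\label{center}
\min_{u\in\Ker z^\circ}v(u(z))\geq\min\{v_{\min}(t(z)),v_{\min}(t(z^\circ))\}.
\end{equation}
As $\lambda(\rho)$ is bounded on $U$, it is $(E,M)$-realized for a uniform $M$. If $m=1$, every lattice is of the form $\Pi^nT$, and the theorem follows. From now on the type is balanced.

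\emph{Step 2: lattices in $\bigcup_n\cL_n$.} Step 1 covers $n<n_2$. Apply Lemmas \ref{tilt} and \ref{spread} to $\cL_n$ for $n_2\leq n<n_2+\nu$. After shrinking $U$, each of these lattices at $x$ is marked by $\lambda(\rho)$ with $\lambda$ in a finite set. Moreover, their special fibers belong to a finite list and $v_{\min}(t(H_n))\geq\epsilon$ for a fixed $\epsilon\in(0,\delta)$.

Every remaining lattice is an $i$-th descendant of one of these. By (\ref{desc}) it is marked by $q^{-i}\lambda(\rho)$, and by (\ref{root}) it satisfies $v_{\min}(t)\geq q^{-i}\epsilon$. Its special fiber is a Frobenius twist of a group in the list. These groups descend to finite fields, so only finitely many isomorphism classes occur, and we can fix centers as in Step 1. The numbers $v_{\min}(t(z^\circ))$ are bounded below by a positive constant, because the centers are defined over one finite extension of $K$. By (\ref{center}), the tuple $q^{-i}\lambda(\rho)$ is $(E,M)$-realized with $M$ independent of $i$.

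If $\bH$ is connected, every lattice lies in some $\cL_n$ up to a power of $\Pi$, by the theory of elementary divisors. This proves the theorem in that case. From now on $\bH$ is not connected, and we use Lemma \ref{ST}.

\emph{Step 3: the points $P(b,0)$.} If $b\notin\Pi\cO_D$, the lattice lies in some $\cL_n$. Otherwise we may take $b=p^ib'$ with $i\geq0$ and $b'$ in a fixed finite subset of $\cO_D\setminus\{0\}$. Fix $b'$. Let $X$ be formal parameters of $G_0$ and put $\ell=\log P(b',0)$, a tuple of analytic functions on $\Delta$. For large $i$ we have $P(p^ib',0)=\exp(p^i\ell)$ on $\Delta$, and
\[
p^{-i}X(P(p^ib',0))\to\ell
\]
uniformly. Hence Lemma \ref{rank} applies to $u=\ell(\xi)$. With Lemma \ref{spread}, we get polynomials $g_j$ over $\cO_K$, of degree at most some $h$, such that $v(g(\ell(x)))=\lambda(\rho)$ for $\rho\in U$.

The polynomials $p^{ih}g_j(p^{-i}X)$ have coefficients in $\cO_K$. For $i$ larger than a constant, their valuations at $P(p^ib',0)$ are $ih+\lambda_j(\rho)$, while $v_{\min}(X)\geq i/2$. So this tuple is realized with center the origin and a uniform $M$. The remaining values of $i$ are covered by Step 1.

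\emph{Step 4: the points $P(b,e_0)$.} Enlarge $E$ to contain $K(G_0[p^\infty])$, which is almost pro-$p$. Translation by a torsion point is an automorphism of $G_0$ over a finite subextension of $E$. Transporting the center and the functions along it, we see that a tuple realized at $P(b,0)$ is realized at $P(b,e_0)$, with the same $M$. This exhausts all lattices.
\end{proof}

\section{Application to Hecke orbits}

In this section, we prove Theorems \ref{pel} and \ref{main}. We begin in the setting of Theorem \ref{pel}. Take a sufficiently large finite extension $K/K_0$, with uniformizer $\pi$. Polarized abelian schemes with $\cO_B$-action and level structure as in the introduction, with no condition on the signature, are parametrized by a separated scheme of finite type over $\cO_K$ (see \cite[Section 5]{Ko}). Let $\cS$ be the schematic closure in it of the open and closed part of the generic fiber which gives $S$. Then $\cS(\cO_C)\subset S(C)$ is the locus of good reduction. It is open and closed.

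Let $w$ run over the chosen places above the non-definite $\mathfrak{p}$, and write $B_w=M_{m_w}(D_w)$. By Morita equivalence,
\[
A[p^\infty]=H_{\mathrm{def}}\times\prod_w\bigl(H_w\times H_w^\vee\bigr)^{m_w}.
\]
Here $H_{\mathrm{def}}$ collects the definite places, and $H_w$ is a group with $\cO_{D_w}$-action to which Theorem \ref{local} applies. Let $d_w$ be the corresponding dimension $d$. The variety $S$ is smooth of dimension $\sum_wd_w$. For $\bar{z}\in\cS(k)$, the Serre-Tate theorem (\cite[Theorem 1.2.1]{Ka2}) gives
\begin{equation}\label{prod}
\hat{\cO}_{\cS,\bar{z}}=\cD_{\mathrm{def}}\,\hat{\otimes}\,\widehat{\bigotimes}_w\cD(\bH_w).
\end{equation}
Here we use that a completed tensor product of flat $\cO_K$-algebras is flat. Comparing dimensions, $\cD_{\mathrm{def}}$ is finite over $\cO_K$. We write $z_{\mathrm{def}}$ and $z_w$ for the components of a point $z$ in the residue disc of $\bar{z}$.

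The next proposition is uniform in the residue disc. Its last step is the strong Noetherian property familiar from the theory of analytic structures (\cite{CL}).

\begin{prop}\label{relation}
Let $Z\subset S$ be a closed subvariety with $\dim Z<\dim S$. Let $E/K$ be almost pro-$p$ and $M\geq1$. Then there are integers $N_0,e\geq1$ with the following property. Let $z\in Z(C)\cap\cS(\cO_C)$. Suppose that $z_{\mathrm{def}}$ is defined over $E$ and that, for each $w$, a tuple $\gamma_w$ is $(E,M)$-realized at $z_w$. Then
\[
\sum_w\langle n_w,\gamma_w\rangle\in e^{-1}\bZ[1/p]
\]
for some $n_w\in\bZ^{d_w}$, not all zero, with entries of absolute value at most $N_0$.
\end{prop}

\begin{proof}
We may restrict to the points of one affine open $\Spec A_0\subset\cS$. Let $X_1,\dots,X_n$ generate $A_0$ over $\cO_K$. Choose a function
\[
f=\sum_l\beta_lf_l,\qquad f_l\in A_0,\ \beta_l\in\cO_C,
\]
which vanishes on $Z$ and on no component of $\Spec(A_0\otimes C)$.

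\emph{Step 1: coordinates for the factors of (\ref{prod}).} Let $I$ be the ideal of the diagonal in $A_0\otimes_{\cO_K}A_0$, and $\cR$ the $(\pi,I)$-adic completion. It is Noetherian and flat over $\cO_K$. The two projections give two abelian schemes over $\Spf\cR$ which agree modulo $I$. By the Serre-Tate theorem, for each $w$ there is a third one, whose components at $w$ and $\bar{w}$ are those of the second and whose other components are those of the first. By flatness it defines a morphism $\sigma_w:\Spf\cR\to\Spec A_0$. Put
\[
u_{w,i}=\sigma_w^*X_i-X_i\otimes1\in I\cR.
\]
Specialize the first factor at a point $z^\circ\in\cS(\cO_{E'})$, with $E'/K$ finite. Then the $u_{w,i}$ become the restrictions of $X_i-X_i(z^\circ)$ to the $w$-th factor of (\ref{prod}) through $z^\circ$. So they lie in $\cD(\bH_w)\otimes\cO_{E'}$ and generate $\Ker z^\circ_w$. Likewise, at a $k$-point they generate the maximal ideal $\mathfrak{m}_w$ of $\cD(\bH_w)/\pi$, a ring of dimension $d_w$.

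\emph{Step 2: finitely many families of finite maps.} Introduce variables $b=(b_{w,j,\mu})$ for $1\leq j\leq d_w$ and multi-indices $\mu$ with $1\leq|\mu|\leq M$. Put $\cP=\Spec(A_0[b]/\pi)$. Given a closed point $\bar{a}\in\cP$, we can choose polynomials $h_{w,j}$ over $\cO_K$, with no terms of degree at most $M$, such that for each $w$ the elements
\[
g^0_{w,j}=\sum_\mu b_{w,j,\mu}u_w^\mu+h_{w,j}(u_w)\qquad(1\leq j\leq d_w)
\]
specialize at $\bar{a}$ to a system of parameters of $\cD(\bH_w)/\pi$. Indeed, a coset of $\mathfrak{m}_w^{M+1}$ is not covered by finitely many non-maximal primes, and a system of parameters remains one under perturbations of sufficiently high order.

Let $Q$ be the $I$-adic completion of $\cR[b]/(\pi,g^0)$. By (\ref{prod}), its fiber at $\bar{a}$ has finite length $n_0$. The module $Q/I^{n_0+1}Q$ is coherent on $\cP$, so its fibers have dimension at most $n_0$ on a neighborhood of $\bar{a}$. In each of these fibers the image of $I^{n_0}$ is zero. Stratify the neighborhood into finitely many reduced affine locally closed subschemes $\cP'$ over which this module is locally free. Over each $\cP'$ we then have $I^{n_0}=I^{n_0+1}$ in $Q$, and hence $I^{n_0}=0$. So $Q$ is finite over $\cP'$. By quasi-compactness, finitely many pairs $(\cP',h)$ cover $\cP$, and it suffices to treat each separately.

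We may assume that $\cP'$ is closed in a principal open subset of $\cP$. Introduce further variables $c=(c_{w,j})$. Let $A'$ be the completion of the corresponding localization of $A_0[b,c]$ along the ideal $J$ generated by $c$ and the ideal of $\cP'$. Let $\cR'$ be the $(J,I)$-adic completion of $A'\otimes_{\cO_K}A_0$, and put
\[
g_{w,j}=c_{w,j}+g^0_{w,j}\in\cR'.
\]
These elements are topologically nilpotent, and $\cR'/(J,g)$ is finite over $A'/J$. Therefore $Y_{w,j}\mapsto g_{w,j}$ makes $\cR'$ a finite module over $A'[[Y]]$.

\emph{Step 3: an equation for $Z$.} Regard the $f_l$ as elements of $\cR'$ through the second factor, and for the moment regard the $\beta_l$ as variables. By the Cayley-Hamilton theorem, there is an identity
\begin{equation}\label{CH}
\sum_{i=0}^{\omega}\Phi_i(g)f^i=0,\qquad \Phi_i=\sum_\mu\phi_{i,\mu}Y^\mu,\qquad\Phi_\omega=1,
\end{equation}
where the $\phi_{i,\mu}\in A'[\beta]$ have degree at most $\omega$ in $\beta$. The ring $A'[\beta,Y]$ is Noetherian. So there is a finite set $\mathcal{M}$ of multi-indices such that, for each $i$, the terms $\phi_{i,\mu}Y^\mu$ with $\mu\in\mathcal{M}$ generate the ideal generated by all terms of $\Phi_i$. Comparing multidegrees, we obtain
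\begin{equation}\label{noeth}
\phi_{i,\mu'}\in(\phi_{i,\mu}\mid\mu\in\mathcal{M},\ \mu\leq\mu')
\end{equation}
for all $\mu'$, where the inequality is componentwise.

Now restore the values of the $\beta_l$. The monomials in $\beta$ of degree at most $\omega$ span a finite-dimensional $E$-subspace $\mathcal{V}\subset C$. Elements whose valuations are distinct modulo $v(E^\times)$ are linearly independent over $E$. So the valuations of the non-zero elements of $\mathcal{V}$ lie in finitely many cosets of $v(E^\times)$ in $\bQ$, and hence in $e^{-1}\bZ[1/p]$ for some $e$. Note that $\mathcal{M}$ and $e$ do not depend on $z$.

\emph{Step 4: specialization.} Let $z$ be as in the statement. By (\ref{prod}), the centers $z^\circ_w$ and the point $z_{\mathrm{def}}$ define a point $z^\circ\in\cS(\cO_{E'})$ in the residue disc of $z$, for some finite subextension $E'$ of $E$. Expand the functions realizing $\gamma_w$ in the generators $u_w$ of $\Ker z^\circ_w$, up to order $M$. This gives values of $b$ and $c$ in $\cO_{E'}$, with $v(c_{w,j})>0$. The reduction of $(z^\circ,b)$ lies in one of the $\cP'$, and we obtain a continuous homomorphism $A'\to\cO_{E'}$. The specialized $g_{w,j}$ differ from the given functions by elements of $(\Ker z^\circ_w)^{M+1}$. Hence
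\[
v(g_{w,j}(z))=\gamma_{w,j}.
\]

The specialization of (\ref{CH}) holds at every point of the residue disc. Let $i$ be minimal such that the specialized series $\Phi_i\in\cO_C[[Y]]$ is non-zero. Divide (\ref{CH}) by $f^i$ at points where $f\neq0$, and let these points tend to $z$. Since $f(z)=0$, we get $\Phi_i(g(z))=0$.

All $\gamma_{w,j}$ are positive and finite. By (\ref{noeth}), the terms of least valuation in this vanishing series have their indices in $\mathcal{M}$. There must be two of them, with indices $\mu\neq\mu'$. Their coefficients are non-zero elements of $\mathcal{V}$. Therefore $\langle\mu-\mu',\gamma\rangle\in e^{-1}\bZ[1/p]$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pel}]
Since $\cS(\cO_C)$ is open and closed, it suffices to find, in any non-empty open set $\cU\subset\cS(\cO_C)$, a non-empty open subset containing no point isogenous to a point of $Z$. By (\ref{prod}), we may assume that $\cU$ lies in one residue disc and has the form $\{x_{\mathrm{def}}\}\times\prod_w\cU_w$. The point $x_{\mathrm{def}}$ is defined over a finite extension of $K$, and after enlarging $K$ we may assume that it is defined over $K$.

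Apply Theorem \ref{local} to each $\cU_w$. We obtain period discs $\Delta_w$ with coordinates $y_w$, open sets $U_w$ and finite sets $\mathcal{A}_w$. We may use the same $E$ and $M$ for all $w$. We may also assume that $E$ contains the field generated by the torsion points of $H_{\mathrm{def}}$ at $x_{\mathrm{def}}$. Let $N_0$ and $e$ be given by Proposition \ref{relation}.

Consider the affine forms $\rho\mapsto\langle n,\lambda(\rho)\rangle$, where $\lambda\in\mathcal{A}_w$ and $n\in\bZ^{d_w}$ has entries bounded by $N_0$. They are finite in number, and those with $n\neq0$ are non-constant. Choose $\rho_w\in U_w\cap\bQ^{d_w}$ such that the denominators of all the entries $\rho_{w,j}$ are pairwise distinct primes $\ell_{w,j}$. We take these primes so large that they divide neither $pe$ nor the numerator or denominator of any non-zero coefficient of these forms. The set
\[
\cU'=\{x\in\cU\mid x_w\in\Delta_w(C)\text{ and }v(y_w(x_w))=\rho_w\text{ for all }w\}
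\]
is open and non-empty.

Suppose that $x\in\cU'$ and that $A_x$ is $B$-linearly isogenous to $A_z$ with $z\in Z(C)$. Then $z\in\cS(\cO_C)$, and the isogeny extends over $\cO_C$. Modulo a small power of $p$ both abelian schemes are constant, and by rigidity so is the isogeny. Hence $z_w$ is isogenous to $x_w$ in the sense of Section \ref{BT}. Similarly, the rigidified group at $z_{\mathrm{def}}$ is a quotient of the one at $x_{\mathrm{def}}$ by a finite subgroup, so $z_{\mathrm{def}}$ is defined over $E$. Theorem \ref{local} and Proposition \ref{relation} now give
\[
\sum_wp^{-i_w}\langle n_w,\lambda_w(\rho_w)\rangle\in e^{-1}\bZ[1/p]
\]
with $\lambda_w\in\mathcal{A}_w$ and with the $n_w$ bounded by $N_0$ and not all zero. Some $\rho_{w,j}$ occurs in this sum with a non-zero coefficient. That term has $\ell_{w,j}$-adic valuation $-1$, whereas all other terms are $\ell_{w,j}$-integral. This contradiction proves the theorem.
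\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the standard construction of a PEL datum with the same adjoint datum as $\Sh$ (see \cite[Sections 4 and 6]{De} and \cite{Ko}). If $G_i$ has type $A_{n-1}$ with $n\geq3$, it is the adjoint unitary group of a central simple algebra of degree $n$ over a CM quadratic extension of $F_i$. A place satisfying (b) or (c) splits in this extension, since $G_i$ is an inner form there. If $n=2$, we obtain such a description by extending the scalars of the quaternion algebra to a CM quadratic extension of $F_i$ which is split above $p$.

Let $B$ be the opposite of the product of these algebras, and take the PEL datum on a free $B$-module of rank one. We may multiply its alternating form by an element of $\mathbf{F}^+$ with prescribed signs. So at each compact real place we are free to choose which of $a_\tau$ and $a_{\bar\tau}$ vanishes. For each non-definite $\mathfrak{p}$, choose $w\mid\mathfrak{p}$ and make $a_\tau=0$ for the $\tau$ which lie over compact places and induce $w$. Choose an order which is maximal, and a lattice which is self-dual, at these split places. Then the assumptions of Theorem \ref{pel} hold. The variety $S$ has a component $S^+=\Gamma_0\backslash X^+$, where $X^+$ is the Hermitian symmetric domain of $\Sh$ and $\Gamma_0\subset G^\ad(\bQ)^+$ is arithmetic.

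Since $\Sh$ is compact, the Mumford-Tate groups of the points of $S^+$ have no non-trivial rational unipotent elements. An abelian variety over a number field with this property has potentially good reduction everywhere (\cite{Lee}). The algebraic points are dense in $S^+(C)$, so $S^+(C)\subset\cS(\cO_C)$.

The components of $\Sh$ have the form $\Gamma_l\backslash X^+$ with $\Gamma_l\subset G^\ad(\bQ)^+$ arithmetic. Put $\Gamma=\Gamma_0\cap\bigcap_l\Gamma_l$. The variety $Y=\Gamma\backslash X^+$ is finite \'etale over $S^+$ and over each component of $\Sh$. Let $Z'\subset S^+$ be the image of the union of the inverse images of $Z$ in $Y$. Then $\dim Z'<\dim S$.

If a point of $\Sh$ lies in the Hecke orbit of $Z$, then its lifts to $X^+$ are $G^\ad(\bQ)^+$-conjugate to a lift of a point of $Z$. By the Skolem-Noether theorem, an element of $G^\ad(\bQ)^+$ is induced by a $B$-linear automorphism of the rational homology. So conjugate points of $X^+$ give $B$-linearly isogenous abelian varieties. Hence, for each component of $\Sh$, the inverse image in $Y(C)$ of the Hecke orbit of $Z$ is contained in the inverse image of the set which Theorem \ref{pel} attaches to $Z'$. Finite \'etale coverings are surjective local homeomorphisms on $C$-points. A set is therefore nowhere dense if and only if its inverse image is, and the theorem follows.
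\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch}
M. Chen: \emph{Composantes connexes g\'eom\'etriques de la tour des espaces de modules de groupes $p$-divisibles}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 47} (2014), 723--764.

\bibitem{CL}
R. Cluckers and L. Lipshitz: \emph{Fields with analytic structure}, J. Eur. Math. Soc. {\bf 13} (2011), 1147--1223.

\bibitem{De}
P. Deligne: \emph{Travaux de Shimura}, S\'eminaire Bourbaki, Exp. 389, Lecture Notes in Math. {\bf 244}, Springer, 1971, 123--165.

\bibitem{Fo}
J.-M. Fontaine: \emph{Sur certains types de repr\'esentations $p$-adiques du groupe de Galois d'un corps local; construction d'un anneau de Barsotti-Tate}, Ann. of Math. (2) {\bf 115} (1982), 529--577.

\bibitem{Fu1}
Y. Fu: \emph{Towards a $p$-adic nowhere density conjecture of Hecke orbits}, arXiv:2506.06932 (2025).

\bibitem{Fu2}
Y. Fu: \emph{A rigid analytic curve can have a dense $p$-adic orbit}, arXiv:2610.12759 (2026).

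\bibitem{Fu3}
Y. Fu: \emph{Hecke orbits on globally Drinfeld-uniformized Shimura varieties are $p$-adically nowhere dense}, arXiv:2610.28869 (2026).

\bibitem{Ka1}
N. Katz: \emph{$p$-adic properties of modular schemes and modular forms}, Modular functions of one variable III, Lecture Notes in Math. {\bf 350}, Springer, 1973, 69--190.

\bibitem{Ka2}
N. Katz: \emph{Serre-Tate local moduli}, Surfaces alg\'ebriques, Lecture Notes in Math. {\bf 868}, Springer, 1981, 138--202.

\bibitem{Ko}
R. Kottwitz: \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. {\bf 5} (1992), 373--444.

\bibitem{Lee}
D. U. Lee: \emph{A proof of a conjecture of Yasuo Morita}, Bull. Lond. Math. Soc. {\bf 44} (2012), 861--870.

\bibitem{MP}
D. Maulik and B. Poonen: \emph{N\'eron-Severi groups under specialization}, Duke Math. J. {\bf 161} (2012), 2167--2206.

\bibitem{Me}
W. Messing: \emph{The crystals associated to Barsotti-Tate groups: with applications to abelian schemes}, Lecture Notes in Math. {\bf 264}, Springer, 1972.

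\bibitem{RZ}
M. Rapoport and Th. Zink: \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. {\bf 141}, Princeton University Press, 1996.

\bibitem{Sch1}
P. Scholze: \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 116} (2012), 245--313.

\bibitem{Sch2}
P. Scholze: \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. (2) {\bf 182} (2015), 945--1066.

\bibitem{SW}
P. Scholze and J. Weinstein: \emph{Moduli of $p$-divisible groups}, Camb. J. Math. {\bf 1} (2013), 145--237.

\bibitem{Se}
J.-P. Serre: \emph{Groupes alg\'ebriques associ\'es aux modules de Hodge-Tate}, Ast\'erisque {\bf 65} (1979), 155--188.

\end{thebibliography}
\end{document}
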